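# Optimal Volume–Coverage Tradeoffs for Online Conformal Prediction in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many points of an arbitrary sequence in $\mathbb R^d$ an online predictor must miss if its prediction sets are to compete in volume with the best ellipsoid in hindsight. Previous tradeoffs of this kind were confined to the real line. Suppose that the points lie in the unit ball, and that the benchmark ellipsoid has semiaxes at least $w$ and may miss $k$ points. If the average volume must be within a factor $\mu\ge2$ of the benchmark, then the optimal number of mistakes in the nontrivial range is
$$\Theta\Big(\frac{\Lambda}{A}\Big(k+d+\frac{d^2}{A}\Big)\Big),\qquad\text{where }\Lambda=d\log\frac1w\text{ and }A=\log(\mu\Lambda).$$

We also give a deterministic algorithm that outputs ellipsoids and uses $O(d^2)$ operations per round. For $\mu=(1+\varepsilon)^d$ with $\varepsilon\le1$, it makes $O((k+d)\log(1/w)/\varepsilon^2)$ mistakes. We show that it is optimal among deterministic algorithms that output ellipsoids and meet the volume bound in every round.

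## 1 Introduction

We study the problem of predicting a small region that contains the next point of a sequence. The points may be, for example, the error vectors of a forecasting model, in which case the region measures the uncertainty of the forecast. Conformal prediction [VGS05] provides such regions for exchangeable data. Its online versions [GC21] cover most points of an arbitrary sequence. Coverage alone is easy to obtain, however, since one can always predict the whole space.

Srinivas [Sri26] introduced a model in which the size of the regions must also compete with the best fixed region in hindsight. She studied intervals in $[0,1]$ and asked for an extension to other target spaces [Sri26, Section 7]. We answer this question for $\mathbb R^d$, with ellipsoids as the benchmark. Let $B$ denote the Euclidean unit ball.

**Problem 1 (Online prediction with a volume guarantee).** Fix $d\ge2$, integers $0\le k<T$, and $0<w\le1/4$. In each round $t=1,\dots,T$, the algorithm outputs a measurable set $C_t\subseteq\mathbb R^d$ and then receives a point $y_t\in B$. It makes a *mistake* if $y_t\notin C_t$.

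An ellipsoid, of any center and orientation, is *admissible* if all its semiaxes are at least $w$ and it misses at most $k$ of $y_1,\dots,y_T$. Let $\mathsf{OPT}$ be the infimum of the volumes of admissible ellipsoids. The goal is to make few mistakes with sets whose volume is comparable to $\mathsf{OPT}$.

The algorithm knows all the parameters. The benchmark has miscoverage rate $\alpha=k/T$. A scale parameter such as $w$ is needed already on the line [Sri26].

**Definition 1 (Volume ratio).** An algorithm has *ratio $\mu$ on average* if $\frac1T\sum_t\mathbb E\operatorname{vol}(C_t)\le\mu\cdot\mathsf{OPT}$ on every sequence, where the expectation is over its own coins. A deterministic algorithm has *ratio $\mu$ in every round* if $\operatorname{vol}(C_t)\le\mu\cdot\mathsf{OPT}$ for all $t$ on every sequence.

Treating the coordinates separately does not solve Problem 1. It produces axis-parallel boxes, which in fixed dimension can lose a factor of order $w^{-(d-1)}$ against a tilted needle. Nor can we efficiently recompute the best ellipsoid, because the offline problem is NP-hard [GSSV25].

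### 1.1 Our contributions

**Notation.** Throughout the paper,
$$L=\log\frac1w,\qquad\Lambda=dL,\qquad a=\log\mu,\qquad A=\log(\mu\Lambda).$$
Our bounds are stated in terms of
$$\mathsf M_{\rm ell}=\frac{\Lambda}{a}(k+d)\Big(1+\frac da\Big)\qquad\text{and}\qquad\mathsf M_{\rm gen}=\frac{\Lambda}{A}\Big(k+d+\frac{d^2}{A}\Big).$$
All implicit constants are absolute. If $\mu\ge e^\Lambda$, then the algorithm can always output $B$ and make no mistakes.

#### 1.1.1 Algorithmic results

Our first algorithm stores one matrix and changes it only after a mistake. We count the empty set and single points as ellipsoids.

**Theorem 1.** *Let $1<\mu\le e^\Lambda$. There is a deterministic algorithm (Algorithm 4.1) that outputs ellipsoids, has ratio $\mu$ in every round, and makes $O(\mathsf M_{\rm ell})$ mistakes. It stores $O(d^2)$ numbers and performs $O(d^2)$ arithmetic operations per round.*

For $\mu=2^d$, the miscoverage rate is $O(\alpha L+dL/T)$. The factor multiplying $\alpha$ is thus independent of the dimension.

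More general prediction sets allow fewer mistakes. We do not claim that the next algorithm runs in polynomial time.

**Theorem 2.** *Let $2\le\mu\le e^\Lambda$. There is a deterministic algorithm (Algorithm 5.2) that has ratio $\mu$ on average and makes $O(\mathsf M_{\rm gen})$ mistakes. If $\mu\ge\Lambda$, the same mistake bound can be achieved with ratio $\mu$ in every round.*

We prove Theorems 1 and 2 in Sections 4 and 5.

#### 1.1.2 Lower bounds

Theorem 2 cannot be improved, even by a randomized algorithm facing an oblivious adversary.

**Theorem 3.** *Let $\Lambda\ge25$, $2\le\mu\le e^{\Lambda/4}$, and $T\ge\mathsf M_{\rm gen}$. For every randomized algorithm with ratio $\mu$ on average, there is a fixed sequence on which it makes $\Omega(\mathsf M_{\rm gen})$ mistakes in expectation.*

Theorem 1 is optimal within its class, regardless of running time.

**Theorem 4.** *Let $2\le\mu\le e^{\Lambda/4}$ and $T\ge\mathsf M_{\rm ell}$. Every deterministic algorithm that outputs ellipsoids and has ratio $\mu$ in every round makes $\Omega(\mathsf M_{\rm ell})$ mistakes on some sequence.*

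The assumptions on $T$ exclude only horizons shorter than the mistake bounds themselves. We prove Theorems 3 and 4 in Section 6. When their hypotheses hold and $\mu\ge\Lambda$, the optimal numbers of mistakes are as follows.

| Ratio $\mu$ | Arbitrary sets | Deterministic ellipsoids, every round |
|---|---|---|
| $(1+\varepsilon)^d$, $\varepsilon\le1$ | $\Theta(kL/\varepsilon+dL/\varepsilon^2)$ | $\Theta((k+d)L/\varepsilon^2)$ |
| $\Gamma^d$, $\Gamma\ge2$ | $\Theta((k+d)L/\log\Gamma)$ | $\Theta((k+d)L/\log\Gamma)$ |

In this range, the fast algorithm is optimal among *all* algorithms if $\mu\ge2^d$ or $k\le d$.

**Remark (Convex benchmarks).** By John's theorem [Joh48], every convex body lies in an ellipsoid of at most $d^d$ times its volume. For $\mu\ge d^{2d}$, we can therefore run Algorithm 4.1 with ratio $\mu/d^d$. It then has ratio $\mu$ against every convex body that contains a ball of radius $w$ and misses at most $k$ points, and it makes $O((k+d)\Lambda/\log\mu)$ mistakes.

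### 1.2 Related work and open questions

**Online prediction with size guarantees.** The closest work is [Sri26]. For intervals and $\mu>3$, it gives an algorithm with $O((k+1)\log(1/w)/\log\mu)$ mistakes. It also gives essentially matching lower bounds, with a small loss in the case of average length. We follow its use of a geometric search for the optimal volume and of hard instances whose scale grows.

Yeh, Zhang, Yue, and Wierman [YZYW26] prove regret bounds for online risk control with convex Lipschitz losses, or with monotone losses over a scalar decision. They point out that [Sri26] does not apply to multidimensional sets. Dua, Chepuri, and Mateos [DCM26] update prediction ellipsoids recursively. Their guarantee for arbitrary sequences concerns coverage.

**Offline confidence ellipsoids.** Gao, Shan, Srinivas, and Vijayaraghavan [GSSV25] compete with ellipsoids of condition number $\beta$ that miss $k$ points. In polynomial time, they obtain volume ratio $(4\beta)^{2\gamma(d+1)}$ while missing $O(k/\gamma)$ points. Their algorithm sees all points in advance and solves a sequence of semidefinite programs.

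**Rank-one updates of ellipsoids.** Our update is a space dilation in the sense of Shor [Sho70]. Khachiyan [Kha96] combined such steps with lifting to dimension $d+1$ to compute enclosing ellipsoids. Normalizing a point by its Mahalanobis length is the device behind Tyler's robust estimator [Tyl87]. Makarychev, Manoj, and Ovsiankin [MMO23] round a stream of points by growing an ellipsoid monotonically and charging the loss of each update to its log-volume. We use this kind of accounting for a reference ellipsoid that absorbs the outliers.

**Open questions.** We do not know whether $O(\mathsf M_{\rm gen})$ mistakes can be achieved in polynomial time for all parameters. We also leave open the sharp tradeoff as $\mu\to1$, and the variant in which only the volume of the benchmark is bounded below.

## 2 Summary of Techniques

### 2.1 The fast algorithm (Theorem 1)

We lift the points to $\mathbb R^{d+1}$, where all ellipsoids can be centered at the origin. After a mistake, we stretch the current matrix $M$ toward the missed point by a fixed factor and then shrink it slightly in all directions. Every mistake increases $\log\det M$ by the same amount. An upper bound on $\det M$ therefore controls both the volume and the number of mistakes.

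To obtain this bound, we keep $\operatorname{tr}(S^{-1}M)$ small for a reference matrix $S$, which initially describes the benchmark. If the missed point belongs to the benchmark, the shrinking compensates for the stretching. Otherwise, we stretch $S$ as well, at a fixed cost in $\log\det S$. This cost does not depend on how far away the outlier is. The matrix $S$ appears only in the analysis, so the algorithm never has to identify outliers.

### 2.2 The optimal algorithm (Theorem 2)

We keep a weighted family of guesses for the set of outliers. This follows weighted majority [LW94] and the expert-splitting method of [CFHW96]. Each guess proposes an ellipsoid, and we output the points covered by at least a small fraction of the weight. Markov's inequality bounds the volume of this set. Each mistake destroys much of the total weight, so we soon certify a larger lower bound on $\mathsf{OPT}$.

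To exploit the averaging in Definition 1, we use oversized sets for a limited time after each such increase. The adversary can outwait this period only a limited number of times. This is why the bound involves $\log(\mu\Lambda)$ rather than $\log\mu$.

### 2.3 Lower bounds (Theorems 3 and 4)

The adversary works in a sequence of growing balls. It ensures that the points shown so far fit in an ellipsoid much smaller than the current ball. The algorithm then cannot afford to cover that ball.

The main task is to keep this up for about $d^2/\log\mu$ points per ball. We do so with a perturbation of the identity matrix, similar to constructions for fitting ellipsoids to random points [PTVW23]. Against arbitrary sets, we use random points at random times. Against ellipsoids, we use mutually unbiased bases, which also let us force about $kd/\log\mu$ mistakes per ball.

## 3 Preliminaries

### 3.1 Notation

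We write $|x|$ for the Euclidean norm, $\|H\|$ and $\|H\|_F$ for the operator and Frobenius norms, and $\preceq$ for the semidefinite order. Logarithms are natural. Repeated points in a list count as distinct entries. Our assumptions give $L\ge\log4$ and $\Lambda\ge\max\{d,e\}$, and hence $A\ge1$.

Let $n=d+1$ and $\hat y=(y,1)\in\mathbb R^n$. For positive definite $n\times n$ matrices, the AM–GM inequality gives
$$\det M\le\big(\operatorname{tr}(S^{-1}M)/n\big)^n\det S.\tag{3.1}$$

### 3.2 Geometry

For $M\succ0$, define
$$C(M)=\{y\in\mathbb R^d:\hat y^\top M^{-1}\hat y\le1\}.$$
Let $\nu=\operatorname{vol}(B)\sqrt{d^d/n^n}$ and $M_0=(w^2/5)I_n$. The following properties of the standard lifting are verified in Section 7.

**Claim 3.1.**

1. *The set $C(M)$ is an ellipsoid, and $\operatorname{vol}C(M)\le\nu\sqrt{\det M}$.*
2. *Every full-dimensional ellipsoid $E$ equals $C(S_E)$ for a matrix $S_E\succ0$ with $\operatorname{vol}E=\nu\sqrt{\det S_E}$. If $E$ meets $B$ and has semiaxes at least $w$, then $S_E\succeq M_0$.*
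3. *We have $\det S_B\le e^{8\Lambda}\det M_0$.*

Every admissible ellipsoid meets $B$, because $k<T$.

**Claim 3.2.** *Let $u_1,\dots,u_d$ be an orthonormal basis. An ellipsoid of volume less than $\operatorname{vol}(rB)$ misses one of the points $\pm ru_i$.*

*Proof.* An ellipsoid containing all these points is full-dimensional, say $\{y:(y-c)^\top G(y-c)\le1\}$. Averaging the inequalities for $ru_i$ and $-ru_i$ gives $r^2u_i^\top Gu_i\le1$. Thus $\operatorname{tr}G\le d/r^2$, and so $\det G\le r^{-2d}$. The volume is therefore at least $\operatorname{vol}(rB)$. ∎

**Claim 3.3 (Mutually unbiased bases [CS73, CCKS97]).** *If $D\ge4$ is a power of $4$, then $\mathbb R^D$ has $D/2+1$ orthonormal bases such that $\langle u,v\rangle^2=1/D$ whenever $u$ and $v$ belong to different bases.*

### 3.3 Probability

We use two known concentration bounds. The first is the covariance bound for isotropic subgaussian vectors, applied to the uniform distribution on the sphere.

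**Claim 3.4 ([Ver18, Theorem 4.6.1]).** *There is an absolute constant $K\ge1$ with the following property. If $m\ge d$ and $u_1,\dots,u_m$ are independent uniform unit vectors in $\mathbb R^d$, then with probability at least $1-2e^{-d}$,*
$$\Big\|\sum_i(u_iu_i^\top-I/d)\Big\|\le K\sqrt{m/d}.$$

**Claim 3.5 ([Mau03]).** *For independent nonnegative random variables $Z_i$ and $t>0$,*
$$\Pr\Big[\sum_i(Z_i-\mathbb EZ_i)\le-t\Big]\le\exp\Big(-\frac{t^2}{2\sum_i\mathbb EZ_i^2}\Big).$$

## 4 Predicting with Ellipsoids (Proof of Theorem 1)

### 4.1 The update rule

Fix parameters $0<\sigma\le g$, and let $s=e^\sigma-1$ and $\tau=ne^g$. For $M\succ0$ and $x\ne0$, define
$$U(M,x)=\frac{\tau}{\tau+s}\Big(M+s\,\frac{xx^\top}{x^\top M^{-1}x}\Big).\tag{4.1}$$
We first show that the update always increases the determinant.

**Claim 4.1.** $\log\det U(M,x)-\log\det M\ge\sigma g/(2+g)$.

*Proof.* By the matrix determinant lemma, the left side equals
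$$\sigma-n\log(1+s/\tau)\ge\sigma-se^{-g}.$$
Convexity of the exponential gives $s\le(\sigma/g)(e^g-1)$. The left side is therefore at least $\sigma\big(1-(1-e^{-g})/g\big)$.

The function $(2+g)e^{-g}-(2-g)$ vanishes at $0$ and has derivative $1-(1+g)e^{-g}\ge0$. Hence $1-e^{-g}\le2g/(2+g)$, and the claim follows. ∎

Next, we compare the updated matrix with a reference matrix. The two parts of the claim will handle inliers and outliers, respectively.

**Claim 4.2.** *Let $S\succ0$ satisfy $\operatorname{tr}(S^{-1}M)\le\tau$, and let $M'=U(M,x)$.*

1. *If $x^\top S^{-1}x\le x^\top M^{-1}x$, then $\operatorname{tr}(S^{-1}M')\le\tau$.*
2. *For every $x\neq0$, there is $S'\succeq S$ with $\det S'=e^\sigma\det S$ and $\operatorname{tr}(S'^{-1}M')\le\tau$.*

*Proof.* Let $z=x/\sqrt{x^\top M^{-1}x}$, $p=z^\top S^{-1}z$, and $M^+=M+szz^\top$. Then
$$\operatorname{tr}(S^{-1}M^+)\le\tau+sp.$$
In the first part, $p\le1$, so multiplying by $\tau/(\tau+s)$ gives the result.

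For the second part, take $S'=S+szz^\top/p$. Then $\det S'=(1+s)\det S$, and the Sherman–Morrison formula gives
$$S'^{-1}=S^{-1}-\frac{s}{(1+s)p}\,S^{-1}zz^\top S^{-1}.$$
Since $z^\top M^{-1}z=1$, we have $zz^\top\preceq M$. Thus $M^+\succeq(1+s)zz^\top$, and so $z^\top S^{-1}M^+S^{-1}z\ge(1+s)p^2$. It follows that
$$\operatorname{tr}(S'^{-1}M^+)\le\tau+sp-sp=\tau.$$
Finally, $M'\preceq M^+$. ∎

### 4.2 The full algorithm

> **Algorithm 4.1 (Prediction with ellipsoids)**
>
> 1. Set $g=a/n$, $\sigma=a/(k+n)$, and $M=M_0$.
> 2. In round $t$, output $C_t=C(M)$ and receive $y_t$.
> 3. If $y_t\notin C_t$, replace $M$ by $U(M,\hat y_t)$.

**Claim 4.3.** *Let $E$ meet $B$ and have semiaxes at least $w$. If $E$ misses at most $j$ points of the sequence, then $\det M\le e^{a+j\sigma}\det S_E$ at all times.*

*Proof.* We maintain a matrix $S\succeq S_E$ with $\operatorname{tr}(S^{-1}M)\le\tau$. Initially we take $S=S_E$, which is valid because $M_0\preceq S_E$.

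Consider a mistake on a point $y$. If $y\in E$, then
$$\hat y^\top S^{-1}\hat y\le\hat y^\top S_E^{-1}\hat y\le1<\hat y^\top M^{-1}\hat y.$$
By Claim 4.2(1), we can keep $S$ unchanged. If $y\notin E$, we replace $S$ by the matrix from Claim 4.2(2). This happens at most $j$ times, so $\det S\le e^{j\sigma}\det S_E$. Now (3.1) gives $\det M\le e^{gn}\det S=e^a\det S$. ∎

*Proof of Theorem 1.*

**Volume.** Let $E$ be admissible. Since $k\sigma\le a$, Claim 4.3 gives $\det M\le e^{2a}\det S_E$. By Claim 3.1, $\operatorname{vol}(C_t)\le e^a\operatorname{vol}(E)$ in every round.

**Mistakes.** The ball $B$ misses no points. Claims 4.3 and 3.1(3) therefore give
$$\log\det M-\log\det M_0\le a+8\Lambda\le9\Lambda.$$
By Claim 4.1, each mistake increases the left side by at least $a^2/((k+n)(2n+a))$. The number of mistakes is at most
$$9(k+n)\frac{\Lambda}{a}\Big(1+\frac{2n}{a}\Big)=O(\mathsf M_{\rm ell}).$$

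**Time and memory.** We store only $M^{-1}$. Both the membership test and the Sherman–Morrison update take $O(d^2)$ operations. ∎

## 5 Predicting with General Sets (Proof of Theorem 2)

### 5.1 Certifying lower bounds on the optimum

For a finite list $X$ of points in $B$, let
$$\mathcal P(X)=\{P:\ 0\preceq P\preceq M_0^{-1},\ \ \hat y^\top P\hat y\le1\text{ for all }y\in X\}.$$
This set is convex and compact, and it contains $S_B^{-1}$. Let $P_X$ maximize the determinant over $\mathcal P(X)$, and define
$$v(X)=\frac{\nu}{\sqrt{\det P_X}},\qquad v_k(X)=\min_{I\subseteq X,\ |I|\le k}v(X\setminus I).$$
Neither quantity decreases when we append a point to $X$. If $X$ is a sublist of the input, then Claim 3.1 gives
$$e^{-4\Lambda}\operatorname{vol}(B)\le v_k(X)\le\mathsf{OPT}\le\operatorname{vol}(B).\tag{5.1}$$
For the middle inequality, take an admissible $E$ and let $I$ consist of the points of $X$ that it misses. Then $S_E^{-1}\in\mathcal P(X\setminus I)$.

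For $\lambda>0$, define $E_\lambda(X)=C(e^{2\lambda/n}P_X^{-1})$. Its volume is at most $e^\lambda v(X)$. The next claim shows that a point outside this ellipsoid increases $v$ noticeably.

**Claim 5.1.** *If $y\in B\setminus E_\lambda(X)$ and $X'$ is $X$ with $y$ appended, then*
$$\log v(X')\ge\log v(X)+\frac{\lambda}{n+n^2/\lambda}.$$

*Proof.* Let $g=\sigma=2\lambda/n$, $M=e^gP_X^{-1}$, and $P=P_{X'}$. Since $P\in\mathcal P(X)$, first-order optimality of $P_X$ gives $\operatorname{tr}(P_X^{-1}P)\le n$. Equivalently, $\operatorname{tr}(PM)\le\tau$.

We also have $\hat y^\top P\hat y\le1<\hat y^\top M^{-1}\hat y$. By Claim 4.2(1) and (3.1),
$$\det P\cdot\det U(M,\hat y)\le e^{gn}.$$
Claim 4.1 now gives $\det P\le e^{-g^2/(2+g)}\det P_X$. Substituting $g=2\lambda/n$ proves the claim. ∎

### 5.2 One phase

From now on, $X$ is the list of points that the algorithm has missed so far. A phase increases $v_k(X)$ by a prescribed factor.

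> **Algorithm 5.1 (A phase with parameter $\lambda\ge1/8$)**
>
> 1. Fix $V=v_k(X)$ and $\beta=(e^{-\lambda/2}-e^{-\lambda})/2$. Call $I\subseteq X$ a *candidate* if $|I|\le k$ and $v(X\setminus I)<e^\lambda V$. Give each candidate the weight $W_I=1$.
> 2. In each round, output
> $$C_t=\Big\{y:\sum_{I:\ y\in E_\lambda(X\setminus I)}W_I\ \ge\ e^{-\lambda}\sum_IW_I\Big\}.$$
> 3. After a mistake on $y$, replace each candidate $I$ by two children. The child $I\cup\{y\}$ has weight $\beta W_I$. The child $I$ has weight $W_I$ if $y\in E_\lambda(X\setminus I)$, and weight $\beta W_I$ otherwise. Then append $y$ to $X$ and discard the children that are not candidates.
> 4. Stop when no candidate remains.

**Claim 5.2.** *Every set output by the phase has volume at most $e^{3\lambda}V$. If the phase stops, then $v_k(X)\ge e^\lambda V$. Whether or not it stops, it makes*
$$O\Big(k+d+\frac{d^2+\log Q}{\lambda}\Big)$$
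*mistakes, where $Q$ is the number of subsets of size at most $k$ of the initial list $X$.*

*Proof.* Each candidate's ellipsoid has volume at most $e^{2\lambda}V$. Integrating $\sum_IW_I\mathbf 1_{E_\lambda(X\setminus I)}$ over $\mathbb R^d$ gives $e^{-\lambda}\operatorname{vol}(C_t)\le e^{2\lambda}V$.

By monotonicity of $v$, every candidate after a mistake is a child of a candidate before it. The algorithm thus keeps all candidates, and it stops exactly when $v_k(X)\ge e^\lambda V$.

On a mistake, the candidates that cover the point carry a fraction $p<e^{-\lambda}$ of the weight. The total weight is multiplied by at most
$$p(1+\beta)+2\beta(1-p)\le e^{-\lambda}+2\beta=e^{-\lambda/2}.$$
After $j$ mistakes, it is at most $Qe^{-j\lambda/2}$.

Now follow the ancestors of a surviving candidate. Its weight was multiplied by $\beta$ at most $k$ times for adding a point to $I$. Every other multiplication by $\beta$ increased $v(X\setminus I)$ as in Claim 5.1. This value started at $V$ or more, never decreased, and is still below $e^\lambda V$. There were therefore at most $n+n^2/\lambda$ such multiplications. So, as long as a candidate survives,
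$$\beta^{\,k+n+n^2/\lambda}\le Qe^{-j\lambda/2}.$$
For $\lambda\ge1/8$, we have $\log(1/\beta)\le\lambda/2+4\le33\lambda$. Solving for $j$, and adding one for the last mistake, finishes the proof. ∎

### 5.3 The full algorithm

> **Algorithm 5.2 (Prediction with general sets)**
>
> Set $\lambda=A/8$ and $T_0=\lfloor\mu e^{-3\lambda}T/36\rfloor$, and start with $X$ empty. Repeat the following *epoch* until the input ends.
>
> 1. Let $V=v_k(X)$. Run a *fast* phase, with parameter $\lambda$, for at most $T_0$ rounds. If it stops, end the epoch.
> 2. Otherwise, abandon that phase but keep $X$. Run *slow* phases, with parameter $1/8$, until $v_k(X)\ge e^\lambda V$.

*Proof of Theorem 2.*

**Volume.** The starting values $V$ of successive epochs grow by a factor of at least $e^\lambda\ge e^{1/8}$. They never exceed $\mathsf{OPT}$, so their sum is at most $9\,\mathsf{OPT}$. By Claim 5.2, the total volume in fast phases is at most
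$$9T_0e^{3\lambda}\,\mathsf{OPT}\le\tfrac14\mu T\,\mathsf{OPT}.$$
Each set in a slow phase has volume at most $e^{3/8}\mathsf{OPT}\le\frac34\mu\,\mathsf{OPT}$. Hence the algorithm has ratio $\mu$ on average.

**Mistakes.** Let $m$ be the total number of mistakes, and let $Q=\sum_{i\le k}\binom mi$. By (5.1), there are at most $1+4\Lambda/\lambda$ epochs. This is $O(\Lambda/A)$, since $A\le2\Lambda$. The fast phases therefore account for
$$O\Big(\frac{\Lambda}{A}\Big(k+d+\frac{d^2+\log Q}{A}\Big)\Big)\tag{5.2}$$
mistakes.

An epoch that reaches a slow phase lasts at least $T_0+1$ rounds. The number of such epochs is at most $36e^{3\lambda}/\mu=36\Lambda e^{-5A/8}$, and each has at most $\lceil A\rceil$ slow phases. The slow phases thus account for
$$O\big(\Lambda Ae^{-5A/8}(k+d^2+\log Q)\big)$$
mistakes. Since $Ae^{-5A/8}=O(A^{-2})$, this is also bounded by (5.2).

It remains to bound $\log Q$. If $k=0$, then $\log Q=0$. If $m\le k$, then already $m=O(\mathsf M_{\rm gen})$. Otherwise, $\log Q\le k\log(em/k)$. Using $d\le\Lambda$ and $A\ge1$ in (5.2), we get
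$$m/k=O\big(\Lambda^3\log(em/k)\big).$$
This implies $\log(em/k)=O(\log\Lambda)=O(A)$. Hence $\log Q=O(kA)$, and (5.2) becomes $O(\mathsf M_{\rm gen})$.

**The guarantee in every round.** If $\mu\ge\Lambda$, set $T_0=T$ instead. Then only fast phases occur, and the mistake bound is unchanged. Every set has volume at most $(\mu\Lambda)^{3/8}\mathsf{OPT}\le\mu\,\mathsf{OPT}$. ∎

## 6 Lower Bounds

### 6.1 Levels and witnesses

Each of our adversaries has $N$ *levels* with $m$ points per level. It uses radii $w\le r_0<\dots<r_N\le1$, and the points of level $h$ lie in $r_hB$. In all remaining rounds, it shows the origin.

A *witness* for a list of points is an origin-centered ellipsoid that has semiaxes at least $w$ and misses at most $k$ points of the list. A witness is admissible for any sequence obtained by padding the list with copies of the origin. We give two constructions of small witnesses.

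**Claim 6.1.** *Let $r_h=we^{h\rho}$ with $\rho>0$. Consider any number of points in $r_{h-1}B$, together with at most $k+\lfloor d/2\rfloor$ points in $r_hB$. They have a witness of volume at most $e^{-\rho d/2}\operatorname{vol}(r_hB)$.*

*Proof.* All but at most $k$ of the latter points lie in a subspace of dimension $\lfloor d/2\rfloor$. Take semiaxes $r_h$ in this subspace and $r_{h-1}$ in its orthogonal complement. ∎

In the second construction, we identify $\mathbb R^D$ with the first $D$ coordinates of $\mathbb R^d$.

**Claim 6.2.** *Let $0<\eta\le1/16$ and $r_h=\sqrt2\,we^{h\eta/4}$. Let $H$ be a symmetric $D\times D$ matrix with*
$$\operatorname{tr}H=0,\qquad\|H\|\le\frac1{16\eta},\qquad\|H\|_F^2\le\frac D{16\eta}.$$
*There is an origin-centered ellipsoid with semiaxes at least $w$ and volume at most $e^{-\eta D/16}\operatorname{vol}(r_hB)$ that contains the following points, where $u$ denotes a unit vector:*

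1. *$\pm r_hu$, if $u\perp\mathbb R^D$, or if $u\in\mathbb R^D$ and $u^\top Hu\ge1/4$;*
2. *$\pm r_{h-1}u$, if $u\in\mathbb R^D$ and $u^\top Hu\ge-1/4$.*

*Proof.* Let $G=\eta I/4-\eta H$ and $P=I+G$. Then $\|G\|\le1/2$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
$$\log\det P\ge\operatorname{tr}G-\|G\|_F^2\ge\frac{\eta D}4-\frac{\eta^2D}{16}-\frac{\eta D}{16}\ge\frac{\eta D}8.$$
Take the ellipsoid $\{y:y^\top(P\oplus I_{d-D})y\le r_h^2\}$. It has the required volume, and its semiaxes are at least $r_h/\sqrt2\ge w$.

If $u^\top Hu\ge1/4$, then $u^\top Pu\le1$. If $u^\top Hu\ge-1/4$, then $u^\top Pu\le1+\eta/2\le r_h^2/r_{h-1}^2$. ∎

With the radii of Claim 6.2, we may use $N=\lfloor2L/\eta\rfloor$ levels, because then $r_N\le\sqrt{2w}\le1$.

### 6.2 Arbitrary algorithms

We first show that random points at random times force mistakes, even if volume is only bounded on average.

**Claim 6.3.** *Suppose $1\le mN\le T$. Draw all points independently, with those of level $h$ uniform in $r_hB$. Let $V_h$ be the infimum of the volumes of witnesses for the points of levels $1,\dots,h$. Suppose that for every $h$,*
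$$\mathbb EV_h\le\frac{\operatorname{vol}(r_hB)}{16N\mu}.\tag{6.1}$$
*Then every algorithm with ratio $\mu$ on average makes at least $mN/4$ mistakes in expectation on some fixed sequence.*

*Proof.* Let $b=\lfloor T/(mN)\rfloor\ge T/(2mN)$. Assign a block of $b$ consecutive rounds to each point, in order of level. Show the point in an independent, uniformly random round of its block, and show the origin in all other rounds.

Fix a level $h$. Replacing all later levels by the origin does not change the outputs during level $h$. Applying the volume guarantee to this modified sequence gives
$$\sum_{t\text{ in level }h}\mathbb E\operatorname{vol}(C_t)\le T\mu\,\mathbb EV_h.\tag{6.2}$$

Consider a block of this level whose point $z$ appears in position $J$. Let $t$ be the $j$-th round of the block, where $j\le\lceil b/2\rceil$. Let $C_t'$ be the set that the algorithm would output if the first $j-1$ rounds of the block showed the origin.

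The set $C_t'$ is independent of $(J,z)$. It equals $C_t$ on the event $J\ge j$, which has probability at least $1/2$. Thus $\mathbb E\operatorname{vol}(C_t')\le2\,\mathbb E\operatorname{vol}(C_t)$, and
$$\Pr[J=j,\ z\notin C_t]\ge\frac1b\Big(1-\frac{2\,\mathbb E\operatorname{vol}(C_t)}{\operatorname{vol}(r_hB)}\Big).$$
Sum this over $j\le\lceil b/2\rceil$ and over the $m$ blocks. By (6.1) and (6.2), the expected number of mistakes in level $h$ is at least
$$\frac m2-\frac2b\cdot\frac{T}{16N}\ge\frac m4.$$
Summing over the levels and fixing the randomness of the sequence proves the claim. ∎

The next claim says that many random points still have a small witness. We prove it in Section 7.

**Claim 6.4.** *There are absolute constants $c_0,c_1\in(0,1)$ such that the following holds when $A\le c_0d$. Let*
$$\eta=\frac{16(A+4)}d,\qquad m=\Big\lfloor\frac{c_1d}\eta\Big\rfloor,\qquad N=\Big\lfloor\frac{2L}\eta\Big\rfloor,\qquad r_h=\sqrt2\,we^{h\eta/4}.$$
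*Then $m,N\ge1$, and (6.1) holds for every $h\le N$.*

*Proof of Theorem 3.* We use two adversaries.

For the first, let $\rho=2(A+3)/d$, $r_h=we^{h\rho}$, $m=k+\lfloor d/2\rfloor$, and $N=\lfloor\Lambda/(2A+6)\rfloor$. Then $r_N\le1$. Our hypotheses give
$$2A+6\le\Lambda/2+2\log\Lambda+6\le\Lambda,$$
so $N\ge1$. By Claim 6.1, $V_h\le e^{-3}\operatorname{vol}(r_hB)/(\mu\Lambda)$. This implies (6.1), since $N\le\Lambda$. Also, $mN\le(k+d)\Lambda/A\le T$. Claim 6.3 now gives $\Omega((k+d)\Lambda/A)$ mistakes. If $A>c_0d$, this is $\Omega(\mathsf M_{\rm gen})$.

If $A\le c_0d$, we also use the parameters of Claim 6.4. They satisfy $mN\le d^2\Lambda/A^2\le T$ and $mN=\Omega(d^2\Lambda/A^2)$. The larger of the two lower bounds is $\Omega(\mathsf M_{\rm gen})$. ∎

### 6.3 Deterministic algorithms that output ellipsoids

*Proof of Theorem 4.* The adversary shows the points of its levels in consecutive rounds. It maintains the following invariant.

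> Before each round of level $h$, the points shown so far have a witness of volume less than $\operatorname{vol}(r_hB)/\mu$.

The rest of the sequence could consist of copies of the origin, so the invariant forces $\operatorname{vol}(C_t)<\operatorname{vol}(r_hB)$. The adversary picks an orthonormal basis. By Claim 3.2, it can then show a point $\pm r_hu\notin C_t$ with $u$ in that basis. Each of these $mN$ rounds is a mistake. As the algorithm is deterministic, this defines a fixed sequence.

We give one adversary for each term of
$$\mathsf M_{\rm ell}=\frac{(k+d)\Lambda}{a}+\frac{d^2\Lambda}{a^2}+\frac{kd\Lambda}{a^2}.$$
In each case, $mN$ is at most the corresponding term, and hence at most $T$.

**The first term.** Let $r_h=we^{4ah/d}$, $m=k+\lfloor d/2\rfloor$, and $N=\lfloor\Lambda/(4a)\rfloor\ge1$. Use any basis. Claim 6.1 gives a witness of volume at most $e^{-2a}\operatorname{vol}(r_hB)$, so the invariant holds. This forces $\Omega((k+d)\Lambda/a)$ mistakes.

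If $a>2^{-11}d$, we are done. Assume from now on that $a\le2^{-11}d$. Let $D$ be the largest power of $4$ not exceeding $d$, so that $D>d/4$. Take bases $\mathcal B_1,\dots,\mathcal B_{D/2}$ of $\mathbb R^D$ from Claim 3.3. *Using* $\mathcal B_i$ will mean using its extension by the last $d-D$ coordinate vectors.

**The second term.** Let $\eta=32a/D\le1/16$, and take the radii of Claim 6.2 with $N=\lfloor2L/\eta\rfloor$. Let $j=\lfloor1/(16\eta)\rfloor$, so that $1\le j\le D/2$. In each level, use each of $\mathcal B_1,\dots,\mathcal B_j$ for $D/4$ rounds.

At any moment, let $\mathcal U_i$ be the set of vectors $u\in\mathcal B_i$ for which $r_hu$ or $-r_hu$ has been shown in the current level. Then $|\mathcal U_i|\le D/4$. Define
$$H_i=\sum_{u\in\mathcal U_i}(uu^\top-I_D/D),\qquad H=\sum_{i\le j}H_i.$$
Each $H_i$ is traceless, with $\|H_i\|\le1$ and $\|H_i\|_F^2\le D$. By unbiasedness, $u^\top H_{i'}u=0$ whenever $u\in\mathcal B_i$ and $i'\ne i$. It follows that $\operatorname{tr}(H_iH_{i'})=0$ for $i\neq i'$. Therefore $\|H\|\le j$ and $\|H\|_F^2\le jD$, so $H$ satisfies the hypotheses of Claim 6.2.

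For $u\in\mathcal B_i$ with $i\le j$, we have
$$u^\top Hu=\mathbf 1[u\in\mathcal U_i]-|\mathcal U_i|/D.$$
This is at least $3/4$ if $u\in\mathcal U_i$, and at least $-1/4$ in any case. The ellipsoid of Claim 6.2 thus contains every point shown so far. Its volume is at most $e^{-2a}\operatorname{vol}(r_hB)$, so the invariant holds. The number of mistakes is $(jD/4)N=\Omega(d^2\Lambda/a^2)$.

**The third term.** We may assume $k\ge1$. Let $p=\lceil4a\rceil$, so that $3\le p\le6a\le D$. Set
$$r_h^2=2w^2e^{hp/D},\qquad N=\lfloor LD/p\rfloor,\qquad m=k\lfloor D/p\rfloor.$$
Then $r_N^2\le2w\le1$. Throughout level $h$, use the basis $\mathcal B_i$ with $i\equiv h\pmod{D/2}$.

Fix $\lfloor D/p\rfloor$ disjoint groups of $p$ vectors in $\mathcal B_i$. At any moment, some group accounts for at most $k$ points of the current level. Let $\Pi$ be the orthogonal projection onto its span, and consider
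$$E=\{y:y^\top(I+\Pi)y\le r_h^2\}.$$
Its semiaxes are at least $w$, and its volume is $2^{-p/2}\operatorname{vol}(r_hB)<\operatorname{vol}(r_hB)/\mu$.

The ellipsoid $E$ contains every point of the current level outside the chosen group. It also contains all earlier points on the last $d-D$ axes. Any other earlier point has the form $\pm r_{h'}u$ with $h'<h$, and there are two cases.

- If $u$ belongs to a basis other than $\mathcal B_i$, then $u^\top(I+\Pi)u=1+p/D\le r_h^2/r_{h'}^2$.
- If $u\in\mathcal B_i$, then $h-h'\ge D/2$. Hence $u^\top(I+\Pi)u\le2\le e^{p/2}\le r_h^2/r_{h'}^2$.

So $E$ is a witness, and the invariant holds. This forces $mN=\Omega(kd\Lambda/a^2)$ mistakes.

The largest of the three lower bounds is $\Omega(\mathsf M_{\rm ell})$. ∎

## 7 Details of the Analysis in Sections 3 and 6

*Proof of Claim 3.1.* By completing the square, we can write the quadratic form of $M^{-1}$ on $\mathbb R^d\times\mathbb R$ as
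$$(z,\xi)\mapsto(z-\xi c)^\top R\,(z-\xi c)+\theta\xi^2,$$
where $R\succ0$, $\theta>0$, and $\det M^{-1}=\theta\det R$. If $\theta\ge1$, then $C(M)$ is empty or a point. Otherwise, it is an ellipsoid of volume
$$\operatorname{vol}(B)\sqrt{\theta(1-\theta)^d\det M}.$$
The maximum of $\theta(1-\theta)^d$ on $[0,1]$ is $d^d/n^n$, attained at $\theta=1/n$. This proves (1).

For $E=\{y:(y-c)^\top G(y-c)\le1\}$, define $S_E$ by taking $\theta=1/n$ and $R=(d/n)G$. Then $C(S_E)=E$, and equality holds in (1).

Suppose that $E$ has semiaxes at least $w$ and contains a point $y_0\in B$. Write $|z|_G=\sqrt{z^\top Gz}$, so that $|z|_G\le|z|/w$. Then
$$|c|_G\le|c-y_0|_G+|y_0|_G\le2/w.$$
For a unit vector $(z,\xi)$, it follows that
$$|z-\xi c|_G^2\le(|z|+2|\xi|)^2/w^2\le5/w^2.$$
The form of $S_E^{-1}$ is a convex combination of this quantity and $\xi^2$. Hence $S_E^{-1}\preceq(5/w^2)I$, which proves (2).

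Finally, $\det S_B=n^n/d^d\le en\le e^n$. Since $L\ge\log4$,
$$\log\frac{\det S_B}{\det M_0}\le n(1+\log5+2L)\le4nL\le8\Lambda.$$
This proves (3). ∎

*Proof of Claim 6.4.* Let $c_1=\min\{1/30,\ 1/(16K^2)\}$, where $K$ is from Claim 3.4, and let $c_0=\min\{1/16,\ c_1\}/80$. Since $A\ge1$, we have $\eta\le80A/d\le\min\{1/16,c_1\}$. Consequently,
$$d\le m\le d^2,\qquad1\le N\le\Lambda,\qquad d\ge A+5.$$

Fix a level $h$. The directions $u_1,\dots,u_m$ of its points are independent uniform unit vectors. Let $H=\sum_i(u_iu_i^\top-I/d)$, which is traceless. By Claim 3.4, except with probability $2e^{-d}$,
$$\|H\|^2\le\frac{K^2m}{d}\le\frac1{16\eta}.$$
Since $1/(16\eta)\ge1$ and $\|H\|_F^2\le d\|H\|^2$, the hypotheses of Claim 6.2 then hold with $D=d$.

Let $u$ be the direction of any point in levels $1,\dots,h$, and condition on $u$. For every other point of level $h$, the variable $\langle u,u_i\rangle^2$ has mean $1/d$ and second moment $3/(d(d+2))\le3/d^2$. These variables are independent. By Claim 3.5, the sum of $\langle u,u_i\rangle^2-1/d$ over these points is at least $-1/4$, except with probability
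$$\exp\Big(-\frac{d^2}{96m}\Big)\le\exp\Big(-\frac{A+4}{6c_1}\Big)\le e^{-5(A+4)}.$$
When this bound on the sum holds, $u^\top Hu\ge-1/4$ for a point of an earlier level. For a point of level $h$, its own term contributes $1-1/d\ge1/2$, so $u^\top Hu\ge1/4$.

There are at most $mN\le\Lambda^3\le e^{3A}$ points. The total probability of failure is therefore at most
$$2e^{-d}+e^{-2A-20}\le e^{-A-4}.$$
If nothing fails, Claim 6.2 gives a witness of volume at most $e^{-A-4}\operatorname{vol}(r_hB)$. Otherwise, $r_hB$ itself is a witness. We conclude that
$$\mathbb EV_h\le2e^{-A-4}\operatorname{vol}(r_hB)=\frac{2e^{-4}}{\mu\Lambda}\operatorname{vol}(r_hB)\le\frac{\operatorname{vol}(r_hB)}{16N\mu}.\qquad∎$$

## References

[CCKS97] A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel. $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets. *Proc. London Math. Soc.* 75, 1997.

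[CFHW96] N. Cesa-Bianchi, Y. Freund, D. P. Helmbold, and M. K. Warmuth. On-line prediction and conversion strategies. *Machine Learning* 25, 1996.

[CS73] P. J. Cameron and J. J. Seidel. Quadratic forms over GF(2). *Indag. Math.* 35, 1973.

[DCM26] S. Dua, S. P. Chepuri, and G. Mateos. Conformal prediction for multivariate time series over graphs. arXiv:2612.36762, 2026.

[GC21] I. Gibbs and E. Candès. Adaptive conformal inference under distribution shift. *NeurIPS*, 2021.

[GSSV25] C. Gao, L. Shan, V. Srinivas, and A. Vijayaraghavan. Learning confidence ellipsoids and applications to robust subspace recovery. arXiv:2512.16875, 2025.

[Joh48] F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant*, 1948.

[Kha96] L. G. Khachiyan. Rounding of polytopes in the real number model of computation. *Math. Oper. Res.* 21, 1996.

[LW94] N. Littlestone and M. K. Warmuth. The weighted majority algorithm. *Inform. and Comput.* 108, 1994.

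[Mau03] A. Maurer. A bound on the deviation probability for sums of non-negative random variables. *J. Inequal. Pure Appl. Math.* 4, 2003.

[MMO23] Y. Makarychev, N. S. Manoj, and M. Ovsiankin. Near-optimal streaming ellipsoidal rounding for general convex polytopes. arXiv:2311.09460, 2023.

[PTVW23] A. Potechin, P. Turner, P. Venkat, and A. S. Wein. Near-optimal fitting of ellipsoids to random points. *COLT*, 2023.

[Sho70] N. Z. Shor. Utilization of the operation of space dilatation in the minimization of convex functions. *Cybernetics* 6, 1970.

[Sri26] V. Srinivas. Online conformal prediction with efficiency guarantees. *SODA*, 2026. arXiv:2507.02496.

[Tyl87] D. E. Tyler. A distribution-free M-estimator of multivariate scatter. *Ann. Statist.* 15, 1987.

[Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[VGS05] V. Vovk, A. Gammerman, and G. Shafer. *Algorithmic Learning in a Random World*. Springer, 2005.

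[YZYW26] C. Yeh, N. Zhang, Y. Yue, and A. Wierman. Online conformal risk control with regret guarantees via constrained online optimization. arXiv:2612.35662, 2026.
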